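\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\sfo}{\mathrm{sfo}}
\newcommand{\eps}{\varepsilon}

\title{Counting sink-free orientations deterministically in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a deterministic algorithm that approximates the number of sink-free orientations of an arbitrary $n$-vertex, $m$-edge graph within a factor $\exp(\eps)$ in time $O(m+n(n/\eps)^{1-c})$, where $c>0$ is an absolute constant. For graphs of minimum degree at least $3$ the running time is $O(m+n(n/\eps)^{0.751})$. This improves the bound $O(n(m/\eps)^7)$ of Bencs and Regts and answers their question about vertices of degree two. The algorithm evaluates the top of Weitz's tree exactly and estimates what was cut off by a derandomized Monte Carlo method. With true randomness the bound for minimum degree $3$ becomes $O(m+n(n/\eps^2)^{0.316})$.
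\end{abstract}

\maketitle

\section{Introduction}
Deterministic counting algorithms based on correlation decay~\cite{Wei06} or on interpolation~\cite{Bar16} truncate an expansion at the point where the remainder becomes negligible. They run in polynomial time, but the exponent is usually much larger than for randomized algorithms. In this paper we show, for sink-free orientations, that it pays to truncate earlier and to estimate the remainder deterministically.

\subsection{Sink-free orientations}
A \emph{sink} in an orientation of a graph $G=(V,E)$ is a vertex without outgoing edges. We write $\sfo(G)$ for the number of orientations without sinks. Throughout, graphs are simple, $n=|V|$, $m=|E|$ and $0<\eps<1$. The notation $\widetilde O$ hides polylogarithmic factors.

\subsubsection*{Earlier algorithms}
Bubley and Dyer~\cite{BD97} showed that computing $\sfo(G)$ is \#P-complete and gave a randomized approximation scheme. The sink-popping sampler~\cite{CPP02}, as analyzed by Guo and He~\cite{GH20}, leads to randomized time $\widetilde O(n^3/\eps^2)$. For minimum degree at least $3$, Anand, Freifeld, Guo, Wang and Wang~\cite{AFGWW25} obtained randomized time $O((n/\eps)^2\log(n/\eps))$ and deterministic time $O(n^{73}\eps^{-72}\log(n/\eps))$. Bencs and Regts~\cite{BR25} reduced the latter to $O(n(m/\eps)^7)$ by computing Taylor coefficients with Weitz's recursion. They asked for an efficient algorithm that also allows vertices of degree two.

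\subsubsection*{Our algorithm}
We write $\sfo(G)$ as a product of ratios, which have to be found with average error about $\eps/n$. Each ratio is determined by a recursion on a tree of walks. We first show that the influences of the nodes on a level of this tree have summable $s$th powers, where $s=0.4801\ldots$ for minimum degree $3$ and $s=1/2$ in general. As in Li, Lu and Yin~\cite{LLY13}, we use a potential function and let the truncation depth depend on the branch. The nodes of influence above $\tau$ can then be evaluated in time about $\tau^{-s}$, leaving a remainder of about $\tau^{1-s}$. Discarding the remainder would give time $O(m+n(n/\eps)^{0.924})$ for minimum degree $3$, but nothing subquadratic in general.

The remainder is a known small number times a probability, so $M$ random samples would reduce the error by another factor $\sqrt M$. Exact evaluation and sampling are combined in a similar way in the randomized algorithms for the hard-core model of~\cite{AFFGW25,CCLZ26}. We obtain the same gain deterministically, in time about $M^2$ per vertex. For this we build on an idea of Yin and Zhang~\cite{YZ26}. They represent the values in the recursion by short sums of products, which they compress in $L^2$ with respect to a Markov chain on walks.

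Their method takes polynomial time, and three further ingredients make it fast enough here. We apply it to the normalized remainder only. We multiply sums without expanding the product, by moving tokens through the tree in the manner of a rotor-router walk~\cite{CS06}. Finally, we compute inner products without a pass over the graph.

\subsection{Our contributions}
We use the following model of computation.

\begin{assumption}\label{as:model}
The graph is stored as adjacency lists on a random access machine, and arithmetic operations and comparisons have unit cost.
\end{assumption}

Remark~\ref{rem:precision} explains why the bounds below persist when the cost of numerical precision is included.

\subsection*{Minimum degree three}
Under the hypothesis of~\cite{BR25} we prove the following.

\begin{theorem}\label{thm:three}
There is a deterministic algorithm that, given $\eps$ and a graph $G$ of minimum degree at least $3$, approximates $\sfo(G)$ within a factor $\exp(\eps)$ in time $O(m+n(n/\eps)^{0.751})$.
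\end{theorem}

This is faster than the randomized algorithm of~\cite{AFGWW25}. Our proof also improves the randomized bound further.

\begin{theorem}\label{thm:random}
A randomized algorithm solves the problem of Theorem~\ref{thm:three} with probability at least $3/4$ in time $O(m+n(n/\eps^2)^{0.316})$.
\end{theorem}

\subsection*{Arbitrary graphs}
Influences decay slowly along long paths of vertices of degree two. However, a few vertices suffice to break up these paths, and these can be treated separately. In this way we remove the degree hypothesis altogether.

\begin{theorem}\label{thm:all}
There are a constant $c>0$ and a deterministic algorithm that, given $\eps$ and any graph $G$, approximates $\sfo(G)$ within a factor $\exp(\eps)$ in time $O(m+n(n/\eps)^{1-c})$.
\end{theorem}

\begin{remark}
The constant $c$ from our proof is small and we have not optimized it. If all paths of vertices of degree two have length $n^{o(1)}$, then Proposition~\ref{prop:short} gives the exponent $4/5+o(1)$ in place of $1-c$. We do not know whether time $O(m)+n^{1+o(1)}$ is possible for fixed $\eps$, even for cubic graphs.
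\end{remark}

\subsection*{Organization}
Section~\ref{sec:prel} sets up the recursion and bounds the influences. Section~\ref{sec:short} contains the main algorithm and the proofs of Theorems~\ref{thm:three} and~\ref{thm:random}. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}.

\section{Preliminaries}\label{sec:prel}
Deleting a vertex of degree one does not change $\sfo(G)$, an isolated vertex forces $\sfo(G)=0$, and a component that is a cycle contributes a factor $2$. After $O(n+m)$ steps we may thus assume that $G$ is nonempty, has minimum degree at least $2$, and has no cycle as a component. Every component then contains a cycle, so $\sfo(G)>0$. We take $V=\{1,\dots,n\}$, sort the adjacency lists, and put $N=n/\eps$.

\subsection{The recursion}
We recall the version of Weitz's recursion used in~\cite{BR25}, in a normalization that suits us. For $U\subseteq V$, let $Y(U)>0$ be the probability that a uniformly random orientation has no sink in $U$. Thus $\sfo(G)=2^mY(V)$. No neighbor of a sink is a sink, so for $v\in U$,
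\[
Y(U)=Y(U-v)-2^{-\deg v}\,Y(U\setminus N[v]).
\]
Define $p_{U,v}$ by $2-p_{U,v}=2Y(U)/Y(U-v)$. In particular $p_{U,v}=0$ if $v\notin U$.

A \emph{dart} is an ordered pair $e=(v,w)$ of adjacent vertices, with \emph{tail} $v$ and \emph{head} $w$. Put $F(e)=\{v\}\cup\{w'\in N(v):w'<w\}$. Removing the neighbors of $v\in U$ in increasing order gives
\begin{equation}\label{eq:ratio}
1-\frac{Y(U)}{Y(U-v)}=\frac{p_{U,v}}2=\prod_{w\in N(v)}\frac1{2-p_{U\setminus F(v,w),w}}.
\end{equation}

A \emph{walk} of \emph{depth} $k$ is a sequence $z=(e_0,\dots,e_k)$ of darts in which $e_{i+1}$ starts at the head of $e_i$ and is not the reverse of $e_i$. We write $v(z)$ for the head of $e_k$. Walks of depth $0$ are \emph{roots}. The \emph{children} of $z$ are its $\deg v(z)-1$ extensions $ze$ by one dart, and $z$ is \emph{branching} if it has at least two children. We order siblings by their heads, using the symbol $\le$, and write $x\preceq y$ if $x$ is a prefix of $y$.

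Given an \emph{initial set} $U_0\subseteq V$, put
\[
U(z)=U_0\setminus\bigl(F(e_0)\cup\dots\cup F(e_k)\bigr),\qquad p(z)=p_{U(z),v(z)}.
\]
If $v(z)\notin U(z)$, then $p(z)=0$ and we call $z$ \emph{dead}. Otherwise $z$ is \emph{live}. In that case the tail of $e_k$ contributes a factor $1/2$ to~\eqref{eq:ratio}, and hence
\begin{equation}\label{eq:rec}
p(z)=\prod_{y\text{ child of }z}t(y),\qquad\text{where }t(y)=\frac1{2-p(y)}.
\end{equation}

We will need other solutions of this recursion as well. A \emph{valuation over $U$} is a function $p$ on a finite tree of walks with two properties. Leaves have value $0$. Every other node $z$ has $v(z)\in U$, has all its children in the tree, and satisfies~\eqref{eq:rec}. The values above, followed from a root down to the first dead walks, form a valuation over $U_0$. To a valuation we associate
\[
a(z)=p(z)t(z),\qquad I(z,y)=\prod_{z\preceq x\prec y}a(x).
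\]
We think of $I(z,y)$ as the influence of $y$ on $z$. Decorations are inherited, so that $\bar t,\bar a,\bar I$ belong to $\bar p$.

If two functions $p$ and $\hat p$ both satisfy~\eqref{eq:rec} at $z$, then telescoping and $t-\hat t=(p-\hat p)t\hat t$ give
\begin{equation}\label{eq:diff}
p(z)-\hat p(z)=\sum_{y}\bigl(p(y)-\hat p(y)\bigr)\prod_{x\le y}\hat t(x)\prod_{x\ge y}t(x),
\end{equation}
where $x$ and $y$ range over the children of $z$.

\subsection{Decay of influences}
The vertices of degree two induce a disjoint union of paths, which we call \emph{threads}. For an integer $R\ge1$, a set $U\subseteq V$ is \emph{$R$-short} if it does not contain $R$ consecutive vertices of a thread. So $V$ is $1$-short exactly when $G$ has minimum degree at least $3$. Let $\varphi=(1+\sqrt5)/2$, and note that $2-\varphi^{-2}=\varphi$.

\begin{lemma}\label{lem:range}
A valuation over an $R$-short set satisfies $0\le p\le1-\frac1{2R}$. This remains true if some leaves with a branching parent are given the value $1-\frac1{2R}$ instead of $0$. If $G$ has minimum degree at least $3$, then every valuation satisfies $p\le\varphi^{-2}$.
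\end{lemma}

\begin{proof}
We show by induction from the leaves that $r=1/(1-p)$ lies in $[1,2R]$. If $y$ is the only child of an inner node $z$, then
\begin{equation}\label{eq:series}
r(z)=r(y)+1.
\end{equation}
If $z$ is a branching inner node, then $p(z)\le(\frac{2R}{2R+1})^2$, so $r(z)\le\frac{(2R+1)^2}{4R+1}\le R+1$. From any inner node, at most $R-1$ steps of type~\eqref{eq:series} lead to a branching inner node or to a leaf with $r=1$. This completes the induction. The last statement also follows by induction, since $p\le\varphi^{-2}$ implies $t\le\varphi^{-1}$.
\end{proof}

From now on $s=1/2$. If $G$ has minimum degree at least $3$, we also allow
\[
s=s_3:=\frac{\log2}{3\log\varphi}=0.4801\ldots.
\]

\begin{lemma}\label{lem:decay}
For a valuation over an $R$-short set, a node $z$ and an integer $k$, we have $\sum_y I(z,y)^s\le2R$, where the sum is over the nodes $y\succeq z$ of depth $k$.
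\end{lemma}

\begin{proof}
We claim that, with $a=p/(2-p)$,
\begin{equation}\label{eq:potential}
a^s\log(1/p)\le\log(2-p)
\end{equation}
for $0<p<1$ if $s=1/2$, and for $0<p\le\varphi^{-2}$ if $s=s_3$. Write $a=e^{-2\xi}$. Then $1/p=e^\xi\cosh\xi$ and $2-p=e^\xi/\cosh\xi$. So~\eqref{eq:potential} is equivalent to $\log\cosh\xi\le\xi\tanh(s\xi)$, that is, to
\[
\int_0^1\tanh(b\xi)\,db\le\tanh(s\xi).
\]
For $s=1/2$ this is Jensen's inequality. For $s=s_3$ equality holds at $p=\varphi^{-2}$, where $a^s=1/2$. Let $\xi_0$ be the corresponding value of $\xi$, and let $\xi=\lambda\xi_0$ with $\lambda\ge1$. The function $\psi$ defined by $\psi(\tanh x)=\tanh(\lambda x)$ is concave on $[0,1)$, because $\psi'(\tanh x)=\lambda\cosh^2x/\cosh^2(\lambda x)$ is non-increasing in $x\geq 0$. Therefore
\[
\int_0^1\tanh(b\xi)\,db\le\psi\Bigl(\int_0^1\tanh(b\xi_0)\,db\Bigr)=\psi(\tanh(s\xi_0))=\tanh(s\xi),
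\]
which proves the claim.

Put $\Phi=\log(2-p)$. By~\eqref{eq:rec} and~\eqref{eq:potential}, every inner node $x$ satisfies $a(x)^s\sum_{y\text{ child of }x}\Phi(y)\le\Phi(x)$. Iterating gives $\sum_yI(z,y)^s\Phi(y)\le\Phi(z)$. Finally, $\frac{\log2}{2R}\le\Phi\le\log2$ by Lemma~\ref{lem:range}.
\end{proof}

\begin{corollary}\label{cor:depth}
In a valuation over an $R$-short set, turning the nodes of depth $h$ into leaves changes the value of the root by at most $4Re^{-h/(4R)}$.
\end{corollary}

\begin{proof}
The new valuation $\hat p$ satisfies $\hat p\le p$. By~\eqref{eq:diff}, the function $f=t\cdot(p-\hat p)$ satisfies $f(z)\le a(z)\sum_{y\text{ child of }z}f(y)$ at inner nodes of depth less than $h$. Since $t\ge1/2$, the change at the root $z_0$ is at most $2\sum_yI(z_0,y)$, summed over depth $h$. Now use $I(z_0,y)^{1/2}\le(1-\frac1{2R})^{h/2}$ and Lemma~\ref{lem:decay} with $s=1/2$.
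\end{proof}

\section{Short threads}\label{sec:short}
The goal of this section is the following result.

\begin{proposition}\label{prop:short}
Under Assumption~\ref{as:model}, there is a deterministic algorithm that, given $G$, $\eps$, an integer $1\le R\le N$ and an $R$-short set $U$, computes $\log Y(U)$ with error at most $\eps$ in time
\[
O(m)+n\,N^{4s/(4-3s)}(R\log N)^{O(1)}.
\]
\end{proposition}

Put $\Lambda=2R\log N$. In this section $O^*$ hides a fixed power of $\Lambda$. The algorithm has two parameters, $\tau\in(0,1)$ and $M\in\mathbb N$, with $\log(M/\tau)=O(\log N)$.

\subsection{The exact part}\label{sec:exact}
For $v\in U'\subseteq U$, equation~\eqref{eq:ratio} and Lemma~\ref{lem:range} give
\[
1-\bigl(1+\tfrac1{2R}\bigr)^{-\deg v}\le Y(U')/Y(U'-v)\le1.
\]
For a suitable $\Delta=O(\Lambda)$, removing from $U$ all vertices of degree above $\Delta$ therefore changes $\log Y(U)$ by at most $\eps/3$. We assume that this has been done.

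As roots we use the at most $n\Delta$ darts with tail in $U$. A root with tail $v$ has initial set $\{w\in U:w\ge v\}$. By~\eqref{eq:ratio},
\begin{equation}\label{eq:telescope}
\log Y(U)=\sum_{v\in U}\log\Bigl(1-\prod_{w\in N(v)}\frac1{2-p((v,w))}\Bigr).
\end{equation}
For root values in $[0,1-\frac1{2R}]$, each partial derivative of the right-hand side has absolute value at most $2R+1\le3R$. By Corollary~\ref{cor:depth}, truncation at a suitable depth $h=O(\Lambda)$ changes the root values by at most $\eps/(9R)$ in total. It thus suffices to estimate the truncated root values with total error at most $\eps/(9R)$. Estimates outside $[0,1-\frac1{2R}]$ are moved to the nearest endpoint.

Call $z$ \emph{terminal} if it has depth $h$ or $v(z)\notin U$. We consider all walks without a terminal proper prefix, including those with a dead prefix. For nonempty $Q\subseteq U$ put
\[
\chi_Q(z)=\mathbf 1[Q\subseteq U(z)],
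\]
and for non-terminal $z$ put $\chi(z)=\chi_{\{v(z)\}}(z)$. For the rest of this section $p$ denotes the truncated values. Together with $p$ we define a majorant $\bar p$. Both vanish on terminal walks, and otherwise
\[
p(z)=\chi(z)\prod_yt(y),\qquad\bar p(z)=\prod_y\bar t(y),
\]
with products over the children of $z$. The function $\bar p$ is a valuation over $U$. It depends only on the depth and the last dart, so it can be tabulated in time $O^*(n)$.

For non-terminal $z$ define
\[
J(z)=\prod_{x\preceq z}\bar a(x),\qquad L(z)=\sum_{x\preceq z}\bigl\lceil h\log(1/\bar a(x))\bigr\rceil.
\]
The sum has at most $h$ terms, so $e^{-L(z)/h}\le J(z)\le e^{1-L(z)/h}$. Call $z$ \emph{cut} if $L(z)\ge h\log(1/\tau)$. Thus $J(z)\le3\tau$ if $z$ is cut, and $J(z)>\tau$ otherwise. Let $\hat p$ be defined like $p$, except that it also vanishes on cut walks. Then $0\le\hat p\le p\le\bar p$.

A non-terminal walk is \emph{relevant} if none of its proper prefixes is cut. We compare the remainder $D=p-\hat p$ with the function $\bar D$ that vanishes on terminal walks and is given on relevant walks by
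\begin{equation}\label{eq:Dbar}
\bar D(z)=\begin{cases}\bar p(z)&\text{if $z$ is cut},\\
\bar p(z)\sum_{y\text{ child of }z}\bar t(y)\bar D(y)&\text{otherwise}.\end{cases}
\end{equation}
By~\eqref{eq:diff} and induction, $0\le D\le\bar D$.

\begin{lemma}\label{lem:exact}
For every root $z_0$, the value $\hat p(z_0)$ can be computed in time $O^*(\tau^{-s})$, and $\bar D(z_0)=O^*(\tau^{1-s})$.
\end{lemma}

\begin{proof}
Every relevant $z\succeq z_0$ has $\bar I(z_0,z)>\tau$. By Lemma~\ref{lem:decay} there are at most $2Rh\tau^{-s}$ such walks, and the recursion spends time $O^*(1)$ on each. By~\eqref{eq:Dbar}, $\bar t(z_0)\bar D(z_0)$ is the sum of $J(z)$ over those that are cut. Each term is at most $3\tau$, and $\bar t\ge1/2$.
\end{proof}

\subsection{The remainder}
Put $u=t/\bar t$ and $\hat u=\hat t/\bar t$. Where $\bar D>0$, put $d=D/\bar D$. These functions take values in $[0,1]$. If $\bar D(z)>0$ and $z$ is not cut, then
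\[
\pi(z,y)=\bar p(z)\bar t(y)\bar D(y)/\bar D(z)
\]
is a probability distribution on the children of $z$. Dividing~\eqref{eq:diff} by $\bar D(z)$, and using $D=p$ on cut walks, we obtain
\begin{equation}\label{eq:d}
d(z)=\begin{cases}\displaystyle\chi(z)\prod_xu(x)&\text{if $z$ is cut},\\[2mm]
\displaystyle\chi(z)\sum_{y:\,\pi(z,y)>0}\pi(z,y)\,d(y)\prod_{x\le y}\hat u(x)\prod_{x\ge y}u(x)&\text{otherwise},\end{cases}
\end{equation}
where $x$ and $y$ range over the children of $z$. The next proposition matches the accuracy of $M$ random samples. Sums over $z_0$ are over the roots with $\bar D(z_0)>0$, and we may assume that such roots exist.

\begin{proposition}\label{prop:remainder}
In time $O^*(nM^2)$ one can deterministically compute numbers $\tilde d(z_0)$ with
\[
\sum_{z_0}\bar D(z_0)\,|\tilde d(z_0)-d(z_0)|\le O^*(M^{-1/2})\sum_{z_0}\bar D(z_0).
\]
\end{proposition}

The proof requires some preparation. The \emph{state} of a relevant walk consists of its last dart, its depth, and the value of $L$ at its parent ($0$ for a root). There are $O^*(1)$ states per dart. The state of $z$ determines $\bar D(z)$. For every continuation $y$, it also determines $\bar p(zy)$ and whether $zy$ is cut. In particular, $\bar D$ and $\pi$ can be tabulated in time $O^*(n)$.

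Choose a root with probability proportional to $\bar D$, and extend it according to $\pi$ until it is cut. The successive states form a Markov chain. We discard the states that it visits with probability zero. For any other state $\sigma$, let $\mu_\sigma$ be the law of the walk at the moment it is in state $\sigma$, conditioned on this happening. We write $\|\cdot\|_\sigma$ for the norm of $L^2(\mu_\sigma)$.

An \emph{atom} is either the zero function or a function $\chi_Q$, whose \emph{size} is $|Q|$. Atoms are closed under products and under appending a fixed dart $e$ to the argument:
\begin{equation}\label{eq:atoms}
\chi_Q\chi_{Q'}=\chi_{Q\cup Q'},\qquad\chi_Q(ze)=\mathbf 1[Q\cap F(e)=\emptyset]\,\chi_Q(z).
\end{equation}
All atoms below, and their pairwise products, have size at most a number $K=O^*(1)$ that is known in advance. We postpone the proof of the following lemma to Section~\ref{sec:oracle}.

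\begin{lemma}\label{lem:oracle}
After preprocessing in time $O^*(nM)$, the $\mu_\sigma$-expectation of an atom of size at most $K$ can be computed with error at most $1/M$ in time $O^*(1)$, for any state $\sigma$.
\end{lemma}

This allows us to split a list of atoms by the standard greedy method for balancing vectors.

\begin{lemma}\label{lem:split}
Given a state $\sigma$, atoms $f_1,\dots,f_k$ with $1\le k\le M$, and $\alpha\in[0,1]$, one can find in time $O^*(k^2)$ a set $A\subseteq\{1,\dots,k\}$ with
\[
|A|\le\alpha k\qquad\text{and}\qquad\Bigl\|\sum_{i\in A}f_i-\alpha\sum_{i=1}^kf_i\Bigr\|_\sigma\le5\sqrt k.
\]
\end{lemma}

\begin{proof}
Let $\mathbf f_i=(f_i,1)\in L^2(\mu_\sigma)\oplus\mathbb R$. We choose $\beta_i\in\{1-\alpha,-\alpha\}$ one at a time, and write $S_i=\sum_{j\le i}\beta_j\mathbf f_j$. Lemma~\ref{lem:oracle} gives $\langle S_{i-1},\mathbf f_i\rangle$ with error at most $k/M\le1$. Take $\beta_i=-\alpha$ if the estimate is positive, and $\beta_i=1-\alpha$ otherwise. Then $\beta_i\langle S_{i-1},\mathbf f_i\rangle\le1$, so $\|S_i\|^2\le\|S_{i-1}\|^2+4$ and $\|S_k\|\le2\sqrt k$.

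Hence $A=\{i:\beta_i=1-\alpha\}$ satisfies the norm bound with $2\sqrt k$, and $|A|\le\alpha k+2\sqrt k$. Removing at most $3\sqrt k$ elements gives the required set.
\end{proof}

The next lemma is the main step. Its proof relies on the summability of the square roots of the influences.

\begin{lemma}\label{lem:multiply}
Let $\sigma$ be a state, let $e$ be a dart that extends the walks in state $\sigma$, and let $g(z)$ be either $u(ze)$ or $\hat u(ze)$. Given $M$ atoms with average $f$, one can compute in time $O^*(M^2)$ a list of $M$ atoms whose average $f'$ satisfies
\[
\|f'-fg\|_\sigma=O^*(M^{-1/2}).
\]
The size of each atom grows by at most $T=O^*(1)$, where $T$ does not depend on $K$.
\end{lemma}

\begin{proof}
Consider the tree of continuations $y$ that start with $e$. We write $\bar p(y)$, $\bar a(y)$ and $\bar I(y,y')$ for the quantities attached to the walks $zy$ and $zy'$, since these are the same for all $z$ in state $\sigma$. Let $g_y(z)$ be $u(zy)$ or $\hat u(zy)$, according to the choice of $g$. For non-terminal $y$ let $\theta_y(z)=\chi(zy)$, except that $\theta_y=0$ if we are dealing with $\hat u$ and $zy$ is cut. By~\eqref{eq:atoms}, $\theta_y$ is an atom. We have $g_y=1$ for terminal $y$. Otherwise, expanding $(2-\bar p)/(2-p)$ or $(2-\bar p)/(2-\hat p)$ gives
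\begin{equation}\label{eq:geometric}
g_y=\sum_{j\ge0}\Bigl(1-\frac{\bar p(y)}2\Bigr)\Bigl(\frac{\bar p(y)}2\Bigr)^j\Bigl(\theta_y\prod_{y'\text{ child of }y}g_{y'}\Bigr)^j.
\end{equation}

\emph{A random token.} With probability $\bar p(y)/2$, a token at $y$ \emph{enters} $y$: it collects the factor $\theta_y$ and moves to the first child of $y$. Otherwise it \emph{leaves} $y$: it moves to the next sibling, or to the parent if there is none. When it leaves the top node $e$, it stops.

Consider the period from a moment at which the token is at $y$ until it next leaves $y$. By~\eqref{eq:geometric} and induction from the leaves, the expected product of the factors collected in this period is $g_y$. The expected number of entries into $y$ is $\bar a(y)$. So the expected number of visits to $y'\succeq y$ is $\bar I(y,y')(1+\bar a(y'))\le2\bar I(y,y')$. By Lemma~\ref{lem:decay}, the period has expected length at most $4R(h+1)$.

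From any position the token stops after at most $(h+1)\Delta$ such periods. Repeated use of Markov's inequality now gives a time $T=O^*(1)$ by which it has stopped with probability at least $1-1/M$.

For $0\le j\le T$, let $\Psi_j(y)$ be the expected product of the factors still to be collected by a token that is at $y$ at time $j$, counted as zero if the token has not stopped by time $T$. For a stopped token put $\Psi_j=1$. Each $\Psi_j(y)$ is a function of $z$ with values in $[0,1]$, and $|\Psi_0(e)-g|\le1/M$.

\emph{The algorithm.} Place $M$ tokens at $e$, each carrying one of the given atoms. At each time $j<T$ and each occupied node $y$, apply Lemma~\ref{lem:split} with $\alpha=\bar p(y)/2$ to the atoms of the $k_{y,j}$ tokens at $y$. The selected tokens enter $y$ and multiply their atoms by $\theta_y$. The others leave $y$. At time $T$, replace the atoms of the tokens that have not stopped by zero, and output all $M$ atoms. The running time is $O^*(\sum_{y,j}k_{y,j}^2)=O^*(M^2)$.

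\emph{The error.} Let $S_j=\sum_if_i\Psi_j(y_i)$, where $f_i$ and $y_i$ are the atom and the position of token $i$ at time $j$. Then $S_0=Mf\Psi_0(e)$ and $S_T=Mf'$. Tokens that have stopped or are at terminal nodes do not change this sum. For any other node $y$, let $y^+$ and $y^-$ be the positions reached by entering and by leaving $y$. Then
\[
\Psi_j(y)=\alpha\theta_y\Psi_{j+1}(y^+)+(1-\alpha)\Psi_{j+1}(y^-).
\]
So the tokens at $y$ contribute to $S_{j+1}-S_j$ the function
\[
\Bigl(\sum_{i\in A}f_i-\alpha\sum_{i:\,y_i=y}f_i\Bigr)\bigl(\theta_y\Psi_{j+1}(y^+)-\Psi_{j+1}(y^-)\bigr),
\]
whose norm is at most $5\sqrt{k_{y,j}}$.

Let $k_y=\sum_jk_{y,j}$. Let $b_y$ be the total number of entries into $y$, and let $b'_y$ be the number of entries into its parent, with $b'_e=M$. A token leaves $y$ at most once per entry into the parent, so $k_y\le b_y+b'_y$. The bound on $|A|$ gives $b_y\le\bar p(y)k_y/2$. It follows that $b_y\le\bar a(y)b'_y$, and hence $k_y\le2M\bar I(e,y)$. By Cauchy--Schwarz and Lemma~\ref{lem:decay},
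\[
\|S_T-S_0\|_\sigma\le5\sum_y\sqrt{Tk_y}\le5\sqrt{2TM}\sum_y\bar I(e,y)^{1/2}=O^*(\sqrt M).
\]
Dividing by $M$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
We construct a list of $M$ atoms for every state $\sigma$, in order of decreasing depth, by following~\eqref{eq:d}. Note that $\chi$ is an atom on the walks in a fixed state.

If $\sigma$ is cut, we start with $M$ copies of $\chi$ and apply Lemma~\ref{lem:multiply} once for each factor $u(x)$.

Otherwise we do the following for every child $y=ze$ with $\pi(z,y)>0$. Take the list of the state of $y$, regard its atoms as functions of $z$ by~\eqref{eq:atoms}, and multiply them by $\chi$. Apply Lemma~\ref{lem:multiply} once for each of the at most $\Delta$ factors $\hat u(x)$ and $u(x)$. Then select a sublist by Lemma~\ref{lem:split} with $\alpha=\pi(z,y)$. The selected sublists have at most $M$ atoms together. We join them and pad with zeros.

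The atoms have size at most $h(\Delta T+1)$, so we may take $K=2h(\Delta T+1)$. The total time is $O^*(nM^2)$.

Let $\tilde d(z)$ be the average of the list of the state of $z$, evaluated at $z$. All factors lie in $[0,1]$, so the errors of the successive steps add up. Hence $\tilde d$ satisfies~\eqref{eq:d} up to an additive error $\mathcal E(z)$ with $\|\mathcal E\|_\sigma=O^*(M^{-1/2})$ for every $\sigma$. Consequently
\[
|\tilde d(z)-d(z)|\le|\mathcal E(z)|+\sum_{y:\,\pi(z,y)>0}\pi(z,y)\,|\tilde d(y)-d(y)|,
\]
where the sum is empty if $z$ is cut. Thus the expected error at the random root is at most the expected sum of $|\mathcal E|$ along the random walk. The walk visits at most $h$ states, so this is at most $h\max_\sigma\|\mathcal E\|_\sigma$.
\end{proof}

\subsection{The algorithm}
It remains to choose the parameters.

\begin{proof}[Proof of Proposition~\ref{prop:short}]
We estimate $p(z_0)$ by $\hat p(z_0)+\bar D(z_0)\tilde d(z_0)$, omitting the second term if $\bar D(z_0)=0$. By Lemma~\ref{lem:exact} and Proposition~\ref{prop:remainder}, this takes time $O^*(n\tau^{-s}+nM^2)$, and the total error is $O^*(n\tau^{1-s}M^{-1/2})$. Take
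\[
\tau=N^{-4/(4-3s)},\qquad M=\lceil\Lambda^{2C}\tau^{-s/2}\rceil.
\]
The error becomes $O^*(\eps\Lambda^{-C})$. The hidden factor depends on $C$ only through $\log M$, and hence polynomially. So the error is at most $\eps/(9R)$ for a large enough constant $C$, as required in Section~\ref{sec:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Apply Proposition~\ref{prop:short} with $U=V$, $R=1$ and $s=s_3$. We have $4s_3/(4-3s_3)=0.7503\ldots<0.751$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Again let $R=1$ and $s=s_3$. Extend a root $z_0$ with $\bar D(z_0)>0$ according to $\pi$ until it is cut. Run an independent random token for each factor $u$ or $\hat u$ that~\eqref{eq:d} attaches to this walk. Multiply all collected factors and the values of $\chi$ along the walk. In expected time $O^*(1)$, this produces a $\{0,1\}$-valued variable with mean $d(z_0)$. Let $\tilde d(z_0)$ be the average of $M$ independent copies, where
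\[
\tau=(\eps^2/n)^{1/(2-s)}\Lambda^{-C},\qquad M=\lceil\tau^{-s}\rceil.
\]
The errors $X_{z_0}=\bar D(z_0)(\tilde d(z_0)-d(z_0))$ are independent and have mean zero, and
\[
\sum\mathbb EX_{z_0}^2=O^*(n\tau^{2-s})=O^*(\eps^2\Lambda^{-C}).
\]
For large $C$ all estimates lie in $[0,1/2]$, since $\hat p\le\varphi^{-2}$ and $\bar D(z_0)\le1/10$. On this range the summands of~\eqref{eq:telescope} have bounded first and second partial derivatives. So the error in~\eqref{eq:telescope} is a linear form in the $X_{z_0}$ with bounded coefficients, plus $O(\Delta\sum X_{z_0}^2)$. For large $C$ it is at most $\eps/3$ with probability at least $7/8$, by the inequalities of Chebyshev and Markov.

The expected running time is $O(m)+O^*(n\tau^{-s})$, and we abort at eight times this bound. Finally, $s_3/(2-s_3)=0.3159\ldots<0.316$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:oracle}}\label{sec:oracle}
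Let $\nu(\sigma)$ be the probability that the chain visits $\sigma$. These numbers can be computed in time $O^*(n)$. Under $\mu_\sigma$, the states of the walk read backwards form a Markov chain that starts at $\sigma$ and ends at a root. Its transition probabilities are
\[
\pi^*(\sigma,\sigma')=\nu(\sigma')\pi(\sigma',\sigma)/\nu(\sigma).
\]
Let $\Gamma(\sigma,\sigma')$ be the probability that this reversed chain visits $\sigma'$ when started at $\sigma$. In particular $\Gamma(\sigma,\sigma)=1$.

\emph{Preprocessing.} Number the states, starting with the roots in order of their tails. Let $C_\sigma(i)$ be the sum of $\Gamma(\sigma,\sigma')$ over the first $i$ states $\sigma'$. This function is non-decreasing, is at most $h$, and satisfies
\[
C_\sigma(i)=\mathbf 1[\sigma\text{ is among the first $i$ states}]+\sum_{\sigma'}\pi^*(\sigma,\sigma')C_{\sigma'}(i).
\]
We evaluate this recursion by increasing depth, each time rounding down to a multiple of a number $\zeta>0$. Each rounded function has at most $h/\zeta$ jumps, and we store only these. The recursion takes convex combinations, so the error is at most $h\zeta$ everywhere. There are $O^*(n)$ transitions, so the time is $O^*(n/\zeta)$.

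\emph{Answering a query.} Consider $\chi_Q$ with $|Q|\le K$. Call a state \emph{bad} if its dart $e$ has $F(e)\cap Q\ne\emptyset$. The tail of such a dart lies in $U\cap N[Q]$, so there are $O^*(1)$ bad states and we can list them. Call a root \emph{early} if its tail is smaller than $\min Q$. Then $\chi_Q(z)=1$ exactly when the reversed chain avoids the bad states and ends at an early root.

If $\sigma$ is bad, the answer is $0$. Otherwise let $B$ consist of $\sigma$ and the bad states. For $\sigma'\in B$, let $\gamma(\sigma')$ be the probability of ending at an early root when starting from $\sigma'$. Let $w(\sigma')$ be the probability of doing so without another visit to $B$. The chain never returns to $\sigma$, so the answer is $w(\sigma)$.

Let $\Gamma_B$ be the restriction of $\Gamma$ to $B\times B$. Splitting according to the last visit to $B$ gives $\gamma=\Gamma_Bw$. Splitting according to the next visit to $B$ gives $\Gamma_B=\mathrm{Id}+P\Gamma_B$ for a substochastic matrix $P$. Hence $\|\Gamma_B^{-1}\|_\infty=\|\mathrm{Id}-P\|_\infty\le2$.

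The entries of $\gamma$ and $\Gamma_B$ are values, or differences of two values, of the functions $C_{\sigma'}$. Binary search finds them with error at most $2h\zeta$. If $2h\zeta|B|\le1/4$, the inverse of the perturbed matrix has norm at most $4$. Solving the perturbed system then gives $w$ with error at most $8h\zeta(|B|+1)$. A choice of $\zeta$ with $1/\zeta=O^*(M)$ makes this at most $1/M$. \qed

\section{Arbitrary graphs}\label{sec:all}
The running time in Proposition~\ref{prop:short} contains a large power of $R$. For long threads we use a different procedure, which computes a single value and depends only mildly on $R$.

\begin{lemma}\label{lem:single}
Let $z_0$ be a root whose initial set $U_0$ is $R$-short and is stored as a membership array. Let $q=1-p(z_0)$ and $0<\rho\le1/2$. One can deterministically compute a number $\hat q$ with $(1-\rho)\hat q\le q\le\hat q$ in time $\widetilde O(qR^{5/2}/\rho)$.
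\end{lemma}

\begin{proof}
For a solution of~\eqref{eq:rec} with values in $[0,1]$, define $H(z_0)=1$ and
\[
H(y)=H(z)\prod_{x\ge y}t(x)
\]
for a child $y$ of $z$, where $x$ ranges over the children of $z$. The constant function $1$ satisfies~\eqref{eq:rec}. Using it in either position in~\eqref{eq:diff} gives
\begin{equation}\label{eq:flow}
H(z)(1-p(z))=\sum_yH(y)(1-p(y)),\qquad
1-\hat p(z)=\sum_y(1-\hat p(y))\prod_{x\le y}\hat t(x).
\end{equation}
The first identity says that $H\cdot(1-p)$ is a flow on the tree.

\emph{The algorithm.} To \emph{open} a walk, we descend from it through live non-branching walks as long as possible. If we reach a dead walk, it becomes a leaf of value $0$. Otherwise we reach a live branching walk, and its children become \emph{unopened} leaves.

We begin by opening $z_0$, and then proceed in rounds. In each round we give all unopened leaves the value $1-\frac1{2R}$ and compute the resulting functions $p^+$ and $H^+$. By Lemma~\ref{lem:range} and monotonicity, $p\le p^+\le1-\frac1{2R}$ and $H\le H^+$. Among the unopened leaves created most recently, we open those with $H^+>\rho$. When there are none, we give the unopened leaves the value $0$, compute the resulting valuation $\hat p\le p$, and output $\hat q=1-\hat p(z_0)$.

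\emph{Correctness.} We claim that
\[
H(z)(p(z)-\hat p(z))\le\rho(1-\hat p(z))
\]
throughout the final tree. This holds at the leaves, because each of them is dead or has $H\le\rho$. At an inner node, \eqref{eq:diff}, induction and~\eqref{eq:flow} give
\[
H(z)(p(z)-\hat p(z))=\sum_yH(y)(p(y)-\hat p(y))\prod_{x\le y}\hat t(x)\le\rho(1-\hat p(z)).
\]
At the root the claim reads $\hat q-q\le\rho\hat q$.

\emph{The size of the tree.} The flow $H^+\cdot(1-p^+)$ has total value at most $q$, and a leaf that is about to be opened carries more than $\rho/(2R)$ of it. So at most $2Rq/\rho$ leaves are opened in a round.

To bound the number of rounds, fix a round. Suppose that $z\prec z'$ satisfy $H^+(z')\ge H^+(z)/2$, and that $k$ branching nodes lie strictly between them. Each of these has a child that is off the path to $z'$ and is next, in the order of siblings, to the child on the path. Since $t^+\ge1/2$, this child has $H^+\ge H^+(z)/4$, so it carries flow at least $H^+(z)/(8R)$. The $i$th branching node $x$ from the bottom therefore satisfies $1-p^+(x)\ge i/(8R)$. As $1/t^+=1+(1-p^+)$, we obtain
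\[
2\ge\frac{H^+(z)}{H^+(z')}\ge\prod_{i=1}^k\Bigl(1+\frac i{8R}\Bigr)\ge1+\frac{k^2}{16R}.
\]
Thus $H^+$ halves at least once every $O(\sqrt R)$ branching nodes. A leaf opened in round $j$ has $j$ branching proper prefixes, so there are $O(\sqrt R\log(1/\rho))$ rounds. Similarly, $t^+\le(1+\frac1{2R})^{-1}$ shows that the depth is $O(R\log(1/\rho))$. In total there are $\widetilde O(qR^{3/2}/\rho)$ openings.

\emph{The cost of an opening.} We first read the current walk and record, for each tail on it, the dart that leaves it. A vertex of degree two can lie in $F(e)$ only if it is the tail of $e$ or is adjacent to that tail. So each of the fewer than $R$ steps along a thread is tested in constant time. The last vertex is tested against all darts of the walk, by binary search in the adjacency lists. An opening thus takes time $\widetilde O(R)$.

For the evaluations we need only the length of each non-branching stretch, since along it $1/(1-p^+)$ changes by one per step and the flow is constant. The unopened children of a node form an initial segment and have a common value, so they can be treated together. The leaves to be opened are found by scanning back from the last child. Hence the evaluation in one round costs $\widetilde O(1)$ per opening made so far. Over all rounds this is $\widetilde O(\sqrt R)$ per opening, which completes the proof.
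\end{proof}

We now combine the two procedures.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Number the vertices of each thread consecutively by $1,\dots,\ell$, where $\ell$ is its number of vertices. For a power of two $R\ge2$, let $W_R$ be the set of thread vertices whose number $i$ is divisible by $R$ and satisfies $i\le\ell+1-R$. Then $W_{2R}\subseteq W_R$, $|W_R|\le n/R$, and $V\setminus W_R$ is $2R$-short.

Fix a power of two $R_0\ge2$ with $2R_0\le N$. By Proposition~\ref{prop:short} with $s=1/2$, we can compute $\log Y(V\setminus W_{R_0})$ with error at most $\eps/2$ in time
\[
O\bigl(m+nN^{4/5}(R_0\log N)^C\bigr),
\]
for an absolute constant $C\ge1$.

For $R=R_0,2R_0,\dots$ up to $n$, we now add the vertices of $W_R\setminus W_{2R}$ one at a time. Suppose that adding $v$ produces the set $U$. Then $V\setminus W_R\subseteq U\subseteq V\setminus W_{2R}$, so $U$ is $4R$-short. Let $z_1,z_2$ be the two darts with tail $v$, with initial set $U$, and put $q_i=1-p(z_i)$. By~\eqref{eq:ratio},
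\begin{equation}\label{eq:add}
\frac{Y(U)}{Y(U-v)}=1-\frac1{(1+q_1)(1+q_2)}.
\end{equation}
The next $R-1$ vertices on either side of $v$ belong to the thread and to $U$, and the walks from $v$ to them along the thread are live. So~\eqref{eq:series} gives $q_i\le1/R$. We apply Lemma~\ref{lem:single} with
\[
\rho=\frac{\eps R}{4n\log_2n},
\]
which takes time $\widetilde O(R^{3/2}/\rho)=\widetilde O(N\sqrt R)$.

The right-hand side of~\eqref{eq:add} is increasing in $q_1$ and $q_2$, vanishes at the origin, and is concave along rays from the origin. Hence it does not increase relative errors, and its logarithm is obtained with error at most $-\log(1-\rho)\le2\rho$. There are at most $\log_2n$ values of $R$, with at most $n/R$ vertices each. So these errors sum to at most $\eps/2$, and the total time is $\widetilde O(nN/\sqrt{R_0})$.

Let $R_0$ be the least power of two that is at least $N^{1/(10C)}$. We then obtain $\log\sfo(G)=m\log2+\log Y(V)$ with error at most $\eps$ in time $O(m)+\widetilde O(nN^{9/10}+nN^{1-1/(20C)})$. This proves the theorem for any $c<1/(20C)$.
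\end{proof}

\begin{remark}\label{rem:precision}
Exact real arithmetic is not needed. In Section~\ref{sec:short}, the numbers $\bar p,\hat p,\bar D,\pi,\nu$ arise from $O^*(1)$ layers of sums, products and quotients of positive numbers and of maps $p\mapsto2-p$ with $p\le1$. The linear systems of Section~\ref{sec:oracle} have inverses of bounded norm. Floating point numbers with $O^*(1)$ bits therefore give any accuracy $N^{-O(1)}$. In Lemma~\ref{lem:single}, the recursion for $1-p$ does not increase relative errors, for the same reason as~\eqref{eq:add}, so $O(\log N)$ bits suffice.

The decisions tolerate such errors. The terms of $L$ may be off by one, $\alpha$ may be rounded down by $1/M$, and the threshold $\rho$ may be lowered by a factor two. The extra cost is absorbed by the slack in the exponents of the three theorems.
\end{remark}

\end{document}
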